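\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hau}{\mathcal{H}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\restr}{\mathbin{\llcorner}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Rectifiability of integral geometric measures]{A short proof of the rectifiability of Federer's integral geometric measures}
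\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Answering a question of Federer, Tasso proved that a Borel set of finite integral geometric measure $\I^m_p$, with $p\in(1,\infty]$, is countably $m$-rectifiable up to a null set. We give a short, self-contained proof, which also covers his extensions to superlinear Orlicz norms and to transversal families of maps. It consists of a double count, a covering argument and an inequality on rectangles. We use neither disintegration nor weak compactness, and we quote no part of the Besicovitch--Federer theory, whose projection theorem comes out as a special case.
\end{abstract}

\maketitle

\noindent\textbf{Keywords:} Integral geometric measure, rectifiability, Besicovitch--Federer projection theorem, transversality, Orlicz norm

\section{Introduction}

By Crofton's formula, a descendant of Buffon's needle problem, the length of a plane curve is proportional to the average number of points in which it meets a line. Read as a definition, the formula suggests measuring arbitrary sets by the size of their projections.

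Fix integers $0<m<n$. Let $\gamma_{n,m}$ be the invariant probability measure on the Grassmannian $\Gr(n,m)$, and let $\pi_V$ be the orthogonal projection onto $V$. For a Borel set $B\subset\R^n$ put
\[
g_B(V):=\Hau^m(\pi_V(B)),\qquad V\in\Gr(n,m).
\]
The integral geometric measure with exponent $p\in[1,\infty]$ is
\begin{equation}\label{e:def}
\I^m_p(A):=\sup_{\delta>0}\,\inf\Big\{\sum_i\|g_{B_i}\|_{L^p(\gamma_{n,m})} : A\subset\bigcup_iB_i,\ B_i\text{ Borel},\ \diam B_i\le\delta\Big\}.
\end{equation}
We omit the usual normalizing constant. The definition is that of \cite[2.10.5]{Fed}, where the measurability of $\pi_V(B)$ and of $g_B$ is also established. On rectifiable sets each $\I^m_p$ is a multiple of $\Hau^m$, and Federer \cite[3.3.16]{Fed} raised the following question:
\[
\textbf{(Q)}\quad\emph{Is $\I^m_p$ independent of $p$, up to a constant factor?}
\]

Mickle \cite{Mic} showed that sets of finite $\I^m_\infty$ measure are rectifiable up to a null set; see also \cite[3.3.14]{Fed}. At the other endpoint, Mattila \cite{MatEx} found a compact planar set with positive and finite $\I^1_1$ measure whose $\I^1_p$ measure is infinite for all $p>1$. The remaining exponents were settled by Tasso \cite{Tas1}.

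\subsection{The answer to (Q)}
We give a new proof of Tasso's theorem.

\begin{theorem}\label{t:main}
Let $1<p\le\infty$ and let $E\subset\R^n$ be a Borel set with $\I^m_p(E)<\infty$. Then there is a countably $m$-rectifiable Borel set $R\subset\R^n$ such that
\[
\I^m_p(E\setminus R)=0.
\]
The same holds for the measure $\I^m_\Phi$ obtained by using in \eqref{e:def} the Luxemburg norm of a superlinear Orlicz function $\Phi$.
\end{theorem}

It follows that (Q) has a positive answer in the range $1<p\le\infty$; see Remark \ref{r:cons}.

\medskip
\textbf{Where the difficulty lies.}
The method of Besicovitch \cite{Bes} and Federer \cite{Fed} yields a statement about almost every pair $(x,V)$. It therefore leaves, for each $V$, an exceptional null set of points $x$. An $\Hau^m$-null set has null projection on every plane, but an $\I^m_p$-null set has null projection only on almost every plane, and this says nothing about the particular plane $V$ on which the set depends.

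Tasso overcomes this by showing that the exceptional pairs are negligible also for the measures $\mu_V$ which count intersections with the fibres of $\pi_V$. His proof lifts $\I^m_1$ to $\R^n\times\Gr(n,m)$, disintegrates the lift, applies the Dunford--Pettis theorem, and then disintegrates each $\mu_V$. For the geometric part he adapts the classical machinery, following \cite{Fed,HJJL}.

\medskip
\textbf{What is new in the proof.}
We keep Besicovitch's outline, together with Tasso's measures $\mu_V$ and his idea of transferring null sets to them. Each of the three main steps is replaced by a direct estimate.

\begin{enumerate}[(1)]
\item \emph{Narrow cones carry little mass} (Proposition \ref{p:cones}). We compute one double integral in two ways. This replaces the three alternatives lemma, whose proof in \cite{HJJL,Tas1} applies the Mickle--Rad\'o theorem \cite{MR} to auxiliary outer measures on $m$-dimensional slices of the parameter space, compares two kinds of cones, and reassembles the slices. Working at a density point of a closed set of good parameters is the idea behind the Mickle--Rad\'o theorem (see \cite[Chapter 18]{Mat}). The weight we use is modelled on the Marcinkiewicz integral \cite[Chapter I]{Ste}.

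\item \emph{Light cones give Lipschitz graphs} (Proposition \ref{p:graph}). Covering part of a tube by two cones is the device of \cite[3.3.6]{Fed} and \cite[Lemma 15.14]{Mat}. Since all small apertures are available, we can place the two vertices at almost diametral points. A whole tube is then covered at once, and the covering argument inside the tube disappears.

\item \emph{Null sets can be transferred} (Proposition \ref{p:transfer}). We check one inequality on rectangles and extend it by the monotone class theorem. This replaces the lifting, both disintegrations and the compactness argument of \cite[Section 4]{Tas1}. It is the only step that uses $p>1$.
\end{enumerate}

Two other approaches should be mentioned. For sets of finite $\Hau^m$ measure, White \cite{Whi} reduced the projection theorem to Besicovitch's planar case. In \cite{Tas2}, Tasso obtained a projection theorem and a rectifiability criterion for measures whose slices are merely atomic. Those results must cope with infinite, even dense, slices. This goes beyond what Theorem \ref{t:main} requires, and we neither use nor reprove them.

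\subsection{The central result and plan of the paper}
Theorem \ref{t:main} follows from a criterion for transversal families of maps, Theorem \ref{t:central}, which contains the central result of \cite{Tas1}. The extra generality costs only the fixed point argument in Lemma \ref{l:zeros}.

Section \ref{s:prelim} collects the tools. Section \ref{s:structure} carries out steps (1) and (2). Section \ref{s:rect} carries out step (3) and proves the criterion, and Section \ref{s:federer} deduces Theorem \ref{t:main}. The appendix checks that orthogonal projections are transversal.

\section{Preliminary tools}\label{s:prelim}

\subsection{Measures and rectifiability}
We write $B_r(x)$ for an open ball and $\omega_j$ for the volume of the unit ball of $\R^j$, with $\omega_0=1$. The sections of a set $S\subset\R^n\times\Lambda$ are $S_x\subset\Lambda$ and $S^\lambda\subset\R^n$. Measures are Borel measures, extended to all sets by taking the infimum over Borel supersets. With this convention, a measure is continuous along increasing sequences of arbitrary sets.

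Besides Fubini's theorem, inner regularity, the monotone class theorem and Lebesgue's density theorem, we use two standard facts \cite[Theorems 2.1 and 2.19]{Mat}. The first is the $5r$-covering lemma: a family of closed balls in $\R^m$ with bounded radii has a countable disjoint subfamily whose fivefold enlargements cover the union of the family. The second is that, for a finite measure $\nu$ on $\R^m$,
\begin{equation}\label{e:max}
\nu^*(y):=\sup_{t>0}t^{-m}\nu(B_t(y))<\infty\qquad\text{for $\Leb^m$-a.e. }y.
\end{equation}

A subset of $\R^n$ is \emph{countably $m$-rectifiable} if it is a countable union of Lipschitz images of bounded subsets of $\R^m$. A measure is \emph{purely unrectifiable} if it vanishes on all such sets.

Lipschitz maps extend to closures, so every countably $m$-rectifiable set lies in a $\sigma$-compact one. The class is also closed under countable unions. Hence, given a finite measure $\mu$, there is a countably $m$-rectifiable Borel set $R$ of largest $\mu$ measure, and for this set
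\begin{equation}\label{e:dec}
\mu\restr(\R^n\setminus R)\ \text{ is purely unrectifiable.}
\end{equation}

\subsection{Transversality and cones}
Let $\Lambda\subset\R^l$ be open. Let $(x,\lambda)\mapsto P_\lambda(x)\in\R^m$ be continuous on $\R^n\times\Lambda$ and of class $C^2$ in $\lambda$. For $x\neq z$ and $r,s>0$ put
\begin{gather*}
T_{xz}(\lambda):=\frac{P_\lambda(z)-P_\lambda(x)}{|z-x|},\\
X(x,r,\lambda,s):=\{z: |z-x|\le r,\ |P_\lambda(z)-P_\lambda(x)|<s|z-x|\}.
\end{gather*}

\begin{definition}\label{d:trans}
The family $(P_\lambda)$ is \emph{transversal} if each $\lambda_0\in\Lambda$ is the centre of a ball $U\subset\Lambda$ for which there is $M\ge1$ such that every $T=T_{xz}$ satisfies on $U$
\[
\|DT\|\le M,\qquad\|D^2T\|\le M,\qquad |T|\le 1/M\ \Longrightarrow\ JT\ge 1/M.
\]
Here $JT:=\det(DT\,DT^{t})^{1/2}$.
\end{definition}

This notion goes back to Peres and Schlag \cite{PS}. Every family that is transversal in the sense of \cite[Definition 2.8]{Tas1} satisfies Definition \ref{d:trans}. We need only the following consequence.

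\begin{lemma}\label{l:zeros}
Let $(P_\lambda)$ be transversal and $\lambda_0\in\Lambda$. There are $L\ge1$ and $s_0>0$, with $B_{4Ls_0}(\lambda_0)\subset\Lambda$, such that every $T=T_{xz}$ has the following properties.
\begin{enumerate}[\rm(a)]
\item $T$ is $L$-Lipschitz on $B_{4Ls_0}(\lambda_0)$.
\item If $|T(\lambda_0)|<s\le s_0$, then $N:=\ker DT(\lambda_0)$ has dimension $l-m$. Moreover, for each $w\in N$ with $|w|\le s$, the $m$-plane $\lambda_0+w+N^\perp$ contains a zero $\lambda_w$ of $T$ with $|\lambda_w-\lambda_0|\le Ls$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $L:=5M^{m+1}$ and $s_0\le L^{-2}$ so small that $B_{4Ls_0}(\lambda_0)\subset U$. Then (a) is clear.

In (b), the $m$ singular values of $DT(\lambda_0)$ are at most $M$ and their product is at least $1/M$. So $DT(\lambda_0)$ has a right inverse $Q\colon\R^m\to N^\perp$ with $\|Q\|\le M^m$. On the ball $|v|\le4Ms$ we have $|w+Qv|\le Ls$, and the map $f(v):=v-T(\lambda_0+w+Qv)$ satisfies
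\[
|f(0)|\le 2Ms,\qquad
\|Df(v)\|=\big\|\big(DT(\lambda_0)-DT(\lambda_0+w+Qv)\big)Q\big\|\le M^{m+1}Ls\le\tfrac12.
\]
Thus $f$ is a contraction of this ball into itself. Its fixed point $v$ gives $\lambda_w:=\lambda_0+w+Qv$.
\end{proof}

\subsection{Orlicz norms}
A \emph{superlinear Orlicz function} is a convex $\Phi\colon[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$ and satisfies $\Phi(t)/t\to\infty$ as $t\to\infty$. We set $\Phi(\infty)=\infty$. Given a finite measure $\gamma$, the Luxemburg norm of a measurable $h\ge0$ is
\[
\|h\|_\Phi:=\inf\Big\{c>0:\int\Phi(h/c)\,d\gamma\le1\Big\}.
\]
It is monotone, satisfies the triangle inequality and commutes with increasing limits. For $\Phi(t)=t^p$ it is the $L^p$ norm.

For each $\eps>0$, superlinearity gives $C_\eps$ with $t\le\eps\Phi(t)+C_\eps$ for all $t\geq0$. Substitute $t=h/c$, integrate over a measurable set $U$, and let $c\downarrow\|h\|_\Phi$. This gives
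\begin{equation}\label{e:ui}
\int_Uh\,d\gamma\le\|h\|_\Phi\big(\eps+C_\eps\gamma(U)\big).
\end{equation}

Suppose that a measurable function $h_B\ge0$ is assigned to each Borel set $B\subset\R^n$, with $h_\emptyset=0$ and $h_B\le\sum_ih_{B_i}$ whenever $B\subset\bigcup_iB_i$. Carath\'eodory's construction \eqref{e:def} with the gauge $\|h_B\|_\Phi$ produces a measure $\psi$ \cite[2.10.1]{Fed}. For Borel sets $B$ it satisfies
\begin{equation}\label{e:car}
\|h_B\|_\Phi\le\psi(B),\qquad\text{and}\qquad \psi(B)=0\iff h_B=0\ \text{ $\gamma$-a.e.}
\end{equation}
Indeed, the inequality is the triangle inequality applied to any cover of $B$, and if $h_B=0$ a.e.\ we may cover $B$ by small subsets of itself. The same holds with the $L^\infty$ norm.

\section{The structure theorem}\label{s:structure}

In this section $(P_\lambda)$ is transversal and $\mu$ is a finite measure concentrated on a compact set $K\subset\R^n$.

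\begin{definition}
Let $k$ be a positive integer. A pair $(x,\lambda)\in K\times\Lambda$ is \emph{$k$-regular} if
\begin{gather}
P_\lambda(z)\ne P_\lambda(x)\quad\text{for all $z\in K$ with }0<|z-x|\le 1/k,\label{e:R1}\\
\mu(\{z:|P_\lambda(z)-P_\lambda(x)|<t\})\le kt^m\quad\text{for all }t>0.\label{e:R2}
\end{gather}
It is \emph{regular} if it is $k$-regular for some $k$.
\end{definition}

In other words, $(x,\lambda)$ is regular when $x$ is isolated in $K\cap P_\lambda^{-1}(P_\lambda(x))$ and $(P_{\lambda\sharp}\mu)^*(P_\lambda(x))<\infty$.

\begin{theorem}[Structure]\label{t:structure}
If $\mu$ is purely unrectifiable, then the regular pairs form a Borel set of $\mu\otimes\Leb^l$ measure zero.
\end{theorem}

The statement is essentially classical; compare \cite[3.3.4--3.3.12]{Fed} and \cite[Section 3]{Tas1}. We derive it from two propositions.

The idea of the first is as follows. Each point of $K$ in a narrow cone at $x$ shares a fibre with $x$ for many nearby parameters, and by \eqref{e:R1} none of these parameters is $k$-regular. Near a density point of the $k$-regular parameters there is little room for them, while \eqref{e:R2} limits how much mass can use the same room.

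\begin{proposition}\label{p:cones}
Let $x\in K$, and let $G\subset\Lambda$ be a compact set such that $(x,\lambda)$ is $k$-regular for all $\lambda\in G$. If $\lambda_0\in G$ is a Lebesgue density point of $G$, then
\begin{equation}\label{e:light}
\lim_{s\to0}\ \sup_{0<r\le1/k}\frac{\mu(X(x,r,\lambda_0,s))}{(rs)^m}=0.
\end{equation}
\end{proposition}

\begin{proof}
Take $L$ and $s_0$ from Lemma \ref{l:zeros}. Fix $s\le s_0$ and $r\le1/k$, and put
\[
X:=K\cap X(x,r,\lambda_0,s),\qquad W:=B_{2Ls}(\lambda_0)\setminus G,\qquad d(\lambda):=\dist(\lambda,G).
\]
We estimate in two ways the integral
\[
I:=\int_X\int_W\frac{\mathbf 1_{\{|T_{xz}(\lambda)|<d(\lambda)\}}}{d(\lambda)^m}\,d\lambda\,d\mu(z).
\]

\emph{Upper bound.} Fix $\lambda\in W$ and let $\lambda'$ be a nearest point of $G$. Since $\lambda_0\in G$, we have $\lambda'\in B_{4Ls}(\lambda_0)$. If $z\in X$ and $|T_{xz}(\lambda)|<d(\lambda)$, then Lemma \ref{l:zeros}(a) gives
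\[
|P_{\lambda'}(z)-P_{\lambda'}(x)|\le r\,|T_{xz}(\lambda')|<2Lr\,d(\lambda).
\]
By \eqref{e:R2} for $(x,\lambda')$, these points $z$ have measure at most $k(2Lr)^md(\lambda)^m$. Hence
\[
I\le k(2Lr)^m\Leb^l(W).
\]

\emph{Lower bound.} Fix $z\in X$. Since $|T_{xz}(\lambda_0)|<s$, Lemma \ref{l:zeros}(b) provides the space $N$ and the zeros $\lambda_w$. By \eqref{e:R1} we have $\lambda_w\notin G$, so $\rho:=d(\lambda_w)$ satisfies $0<\rho\le Ls$. On the open $m$-dimensional disc in $\lambda_0+w+N^\perp$ with centre $\lambda_w$ and radius $\rho/(2L)$,
\[
|T_{xz}(\lambda)|<\rho/2<d(\lambda)<2\rho.
\]
This disc lies in $W$, and the integral of the integrand over it is at least
\[
\omega_m\big(\rho/(2L)\big)^m(2\rho)^{-m}=\omega_m(4L)^{-m}.
\]
Integrating over $\{w\in N:|w|\le s\}$ and then over $z$, we obtain
\[
I\ge\omega_m(4L)^{-m}\,\omega_{l-m}s^{l-m}\,\mu(X).
\]

The two bounds give
\[
\frac{\mu(X)}{(rs)^m}\le C\,\frac{\Leb^l(B_{2Ls}(\lambda_0)\setminus G)}{s^l},
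\]
with $C$ independent of $r$ and $s$. The right-hand side tends to $0$ with $s$, because $\lambda_0$ is a density point of $G$.
\end{proof}

\begin{proposition}\label{p:graph}
Let $\mu$ be purely unrectifiable and $\lambda_0\in\Lambda$. Suppose that $F\subset K$ has diameter at most $1/k$ and that \eqref{e:light} holds at every $x\in F$. Then $\mu(F)=0$.
\end{proposition}

\begin{proof}
Write $P=P_{\lambda_0}$ and $X(x,r,s)=X(x,r,\lambda_0,s)$. Fix $\eps>0$. Then $F$ is the increasing union of the sets
\[
F_j:=\{x\in F:\mu(X(x,r,s))\le\eps(rs)^m\text{ for all }r\le1/k\text{ and }s\le1/j\}.
\]
Fix $j$, put $\sigma:=1/(30j)$, and let
\[
\Gamma:=\{x\in F_j:|P(z)-P(x)|\ge\sigma|z-x|\text{ for all }z\in F_j\}.
\]
The restriction of $P$ to $\Gamma$ has a Lipschitz inverse. So $\Gamma$ is countably $m$-rectifiable, and $\mu(\Gamma)=0$.

For $x\in F_j\setminus\Gamma$ choose $z\in F_j$ with $|P(z)-P(x)|<\sigma|z-x|=:t_x$, and consider the tube
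\[
Z_x:=\{y\in F_j:|P(y)-P(x)|\le5t_x\}.
\]
It contains $x$ and $z$. Its diameter $D$ therefore satisfies $t_x/\sigma\le D\le1/k$, and so $s:=30t_x/D\le1/j$.

Choose $a,b\in Z_x$ with $|a-b|>2D/3$. Every $y\in Z_x$ is at distance greater than $D/3$ from one of these points, say from $a$, and then
\[
|P(y)-P(a)|\le10t_x=sD/3<s|y-a|.
\]
Hence $Z_x\subset X(a,D,s)\cup X(b,D,s)$. Since $a,b\in F_j$, it follows that
\[
\mu(Z_x)\le2\eps(Ds)^m=2\eps(30t_x)^m.
\]

Apply the $5r$-covering lemma to the balls $\overline B_{t_x}(P(x))$, $x\in F_j\setminus\Gamma$. We obtain points $x_i$ whose balls are disjoint and whose tubes $Z_{x_i}$ cover $F_j\setminus\Gamma$. The balls lie in the $1$-neighbourhood $Y$ of the compact set $P(K)$, so
\[
\mu(F_j)\le2\cdot30^m\eps\sum_it_{x_i}^m\le2\cdot30^m\eps\,\Leb^m(Y)/\omega_m.
\]
Let $j\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:structure}]
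Fix $k$. Condition \eqref{e:R2} defines a closed subset of $K\times\Lambda$, by Fatou's lemma. Condition \eqref{e:R1} fails exactly on the union over $i$ of the sets
\[
\{(x,\lambda)\in K\times\Lambda:P_\lambda(z)=P_\lambda(x)\text{ for some $z\in K$ with }1/i\le|z-x|\le1/k\},
\]
and these are closed because $K$ is compact. So the $k$-regular pairs form a Borel set.

Suppose that this set has positive measure. It then contains a compact set $S$ of positive measure whose projection to $\R^n$ has diameter at most $1/k$. Let $S'$ consist of the pairs $(x,\lambda)\in S$ such that $\lambda$ is a density point of $S_x$. This is a Borel set, since $\Leb^l(B_\rho(\lambda)\cap S_x)$ is Borel in $(x,\lambda)$ and continuous in $\rho$.

By the theorems of Lebesgue and Fubini, $S'$ has the same measure as $S$. Hence some section $F:=(S')^{\lambda_0}$ has $\mu(F)>0$. But Proposition \ref{p:cones}, with $G=S_x$, gives \eqref{e:light} at every $x\in F$, and Proposition \ref{p:graph} then gives $\mu(F)=0$, a contradiction.
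\end{proof}

\section{Rectifiability of integral geometric families of measures}\label{s:rect}

Let $\gamma\ll\Leb^l$ be a finite measure on $\Lambda$ and let $\Phi$ be a superlinear Orlicz function. Let $(\mu_\lambda)_{\lambda\in\Lambda}$ be a family of measures on $\R^n$ such that $h_B(\lambda):=\mu_\lambda(B)$ is $\gamma$-measurable for each Borel set $B$. We say that a finite measure $\mu$ \emph{controls} the family if
\begin{equation}\label{e:control}
\|h_B\|_\Phi\le\mu(B)\qquad\text{for every Borel set }B\subset\R^n.
\end{equation}

\begin{proposition}\label{p:transfer}
Suppose that $\mu$ controls $(\mu_\lambda)$. If $S\subset\R^n\times\Lambda$ is a Borel set with $(\mu\otimes\gamma)(S)=0$, then $\mu_\lambda(S^\lambda)=0$ for $\gamma$-a.e.\ $\lambda$.
\end{proposition}

\begin{proof}
It suffices to show that, for every Borel set $S$, the function $\lambda\mapsto\mu_\lambda(S^\lambda)$ is measurable and
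\begin{equation}\label{e:transfer}
\int_\Lambda\mu_\lambda(S^\lambda)\,d\gamma(\lambda)\le\eps\,\mu(\R^n)+C_\eps\,(\mu\otimes\gamma)(S)\qquad\text{for all }\eps>0.
\end{equation}
A finite union of Borel rectangles can be written as $S=\bigcup_iB_i\times U_i$ with the $B_i$ pairwise disjoint. For such a set, \eqref{e:ui} and \eqref{e:control} give
\[
\int_\Lambda\mu_\lambda(S^\lambda)\,d\gamma=\sum_i\int_{U_i}h_{B_i}\,d\gamma\le\sum_i\mu(B_i)\big(\eps+C_\eps\gamma(U_i)\big),
\]
which implies \eqref{e:transfer}. In particular $h_{\R^n}$ is integrable. By dominated convergence, the class of sets with the required properties is closed under monotone limits. It contains the algebra of finite unions of rectangles, so it contains all Borel sets.
\end{proof}

We can now prove the central result.

\begin{theorem}\label{t:central}
Let $(P_\lambda)$ be transversal, and let $(\mu_\lambda)$ be controlled by a finite measure $\mu$. Suppose that there is a Borel set $E\subset\R^n$ such that, for $\gamma$-a.e.\ $\lambda$,
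\begin{enumerate}[\rm(i)]
\item $P_{\lambda\sharp}\mu_\lambda\ll\Leb^m$;
\item $\mu_\lambda(\R^n\setminus E)=0$;
\item $E\cap P_\lambda^{-1}(y)$ is finite for $P_{\lambda\sharp}\mu_\lambda$-a.e.\ $y$.
\end{enumerate}
Then there is a countably $m$-rectifiable Borel set $R$ such that $\mu_\lambda(\R^n\setminus R)=0$ for $\gamma$-a.e.\ $\lambda$.
\end{theorem}

\begin{proof}
Choose $R$ as in \eqref{e:dec}. Let $K\subset E\setminus R$ be compact, put $\nu:=\mu\restr K$, and let $S\subset K\times\Lambda$ be the set of regular pairs for $\nu$ and $K$. Theorem \ref{t:structure} gives $(\mu\otimes\gamma)(S)=0$. By Proposition \ref{p:transfer},
\[
\mu_\lambda(S^\lambda)=0\qquad\text{for $\gamma$-a.e. }\lambda.
\]

On the other hand, let $\lambda$ satisfy (i) and (iii). By \eqref{e:max}, for $P_{\lambda\sharp}\mu_\lambda$-a.e.\ $y$ we have $(P_{\lambda\sharp}\nu)^*(y)<\infty$ and $K\cap P_\lambda^{-1}(y)$ is finite. So $(x,\lambda)$ is regular for $\mu_\lambda$-a.e.\ $x\in K$, that is, $\mu_\lambda(K\setminus S^\lambda)=0$. Therefore $\mu_\lambda(K)=0$ for $\gamma$-a.e.\ $\lambda$.

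Finally, $E\setminus R$ is the union of countably many compact sets and a $\mu$-null Borel set. By \eqref{e:control}, the latter is $\mu_\lambda$-null for $\gamma$-a.e.\ $\lambda$. Together with (ii), this proves the theorem.
\end{proof}

The following corollary, with $\Lambda$ bounded and $\gamma=\Leb^l$, is \cite[Theorem 4.13]{Tas1}.

\begin{corollary}
Let $(P_\lambda)$ be transversal and let $(\mu_\lambda)$ satisfy {\rm(i)--(iii)}. Suppose that the Carath\'eodory measure $\mathscr I^m_\Phi$ with gauge $\|h_B\|_\Phi$ is finite. Then $\mathscr I^m_\Phi(\R^n\setminus R)=0$ for some countably $m$-rectifiable Borel set $R$. If moreover $P_\lambda$ is $\alpha$-H\"older for $\gamma$-a.e.\ $\lambda$, where $0<\alpha\le1$, then $\mathscr I^m_\Phi\ll\Hau^{\alpha m}\restr R$.
\end{corollary}

\begin{proof}
By \eqref{e:car}, the measure $\mathscr I^m_\Phi$ controls $(\mu_\lambda)$, so the first assertion follows from Theorem \ref{t:central} and \eqref{e:car}. For the second, let $B\subset R$ be a Borel set with $\Hau^{\alpha m}(B)=0$. For $\gamma$-a.e.\ $\lambda$ we have $\Leb^m(P_\lambda(B))=0$, and hence $\mu_\lambda(B)=0$ by (i). Thus $\mathscr I^m_\Phi(B)=0$.
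\end{proof}

\section{Federer's integral geometric measure}\label{s:federer}

It remains to check the hypotheses of Theorem \ref{t:central} for the multiplicity functions
\[
N_B(V):=\int_V\#\big(B\cap\pi_V^{-1}(y)\big)\,d\Hau^m(y).
\]
Norms are now taken with respect to $\gamma_{n,m}$. The next lemma is known (compare \cite[Lemma 5.2]{Tas1}), and we include its proof.

\begin{lemma}\label{l:mult}
For every Borel set $B\subset\R^n$, the function $N_B$ is measurable and $\|N_B\|_\Phi\le\I^m_\Phi(B)$.
\end{lemma}

\begin{proof}
Let $\mathcal D_j$ be the partition of $\R^n$ into dyadic cubes of side $2^{-j}$. As $j\to\infty$, the sum $\sum_{Q\in\mathcal D_j}\mathbf 1_{\pi_V(B\cap Q)}(y)$ increases to $\#(B\cap\pi_V^{-1}(y))$. Hence $\sum_{Q\in\mathcal D_j}g_{B\cap Q}$ increases to $N_B$. By \eqref{e:car},
\[
\Big\|\sum_{Q\in\mathcal D_j}g_{B\cap Q}\Big\|_\Phi\le\sum_{Q\in\mathcal D_j}\I^m_\Phi(B\cap Q)=\I^m_\Phi(B).\qedhere
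\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Suppose that $\I^m_\Phi(E)<\infty$, and define
\[
\mu:=\I^m_\Phi\restr E,\qquad\mu_V(B):=N_{E\cap B}(V).
\]
By Lemma \ref{l:mult}, $\mu$ controls the family of measures $(\mu_V)$. By definition, $\mu_V$ is concentrated on $E$ and $\pi_{V\sharp}\mu_V\ll\Hau^m$. Also $N_E(V)<\infty$ for a.e.\ $V$, and for such $V$ the set $E\cap\pi_V^{-1}(y)$ is finite for $\Hau^m$-a.e.\ $y\in V$.

Theorem \ref{t:central} therefore applies in the coordinates of Appendix \ref{a:proj}. It gives a countably $m$-rectifiable Borel set $R$ such that
\begin{equation}\label{e:final}
g_{E\setminus R}(V)\le\mu_V(\R^n\setminus R)=0\qquad\text{for $\gamma_{n,m}$-a.e. }V.
\end{equation}
By \eqref{e:car}, $\I^m_\Phi(E\setminus R)=0$. This includes all exponents $1<p<\infty$.

If $\I^m_\infty(E)<\infty$, then $\I^m_2(E)\le\I^m_\infty(E)<\infty$. So \eqref{e:final} holds again, and \eqref{e:car} gives $\I^m_\infty(E\setminus R)=0$.
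\end{proof}

\begin{remark}\label{r:cons}
On countably $m$-rectifiable Borel sets one has $\I^m_p=\beta_p\Hau^m$, where $\beta_p>0$ depends only on $n$, $m$ and $p$ \cite[3.2.26]{Fed}. By \eqref{e:car}, all the measures $\I^m_p$ have the same null sets. Theorem \ref{t:main} thus shows that the measures $\beta_p^{-1}\I^m_p$, $1<p\le\infty$, agree on every Borel set on which one of them is finite. Hence they coincide.

Furthermore, $\I^m_\infty\le2^m\Hau^m$. If $E$ is a Borel set such that $\Hau^m\restr E$ is finite and purely unrectifiable, Theorem \ref{t:main} therefore gives $\I^m_\infty(E)=0$. So almost every projection of $E$ is null, which is the Besicovitch--Federer projection theorem.
\end{remark}

\appendix

\section{Transversality of orthogonal projections}\label{a:proj}

Let $\Lambda$ be the Euclidean space of $m\times(n-m)$ matrices. For $A\in\Lambda$ and $(u,v)\in\R^m\times\R^{n-m}$ put
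\[
P_A(u,v):=u+Av,\qquad V_A:=(\ker P_A)^\perp=\{(y,A^ty):y\in\R^m\}.
\]
The map $A\mapsto V_A$ is the standard chart of $\Gr(n,m)$. It omits only a proper algebraic subset, which is $\gamma_{n,m}$-null. Being a normalized Riemannian volume, $\gamma_{n,m}$ corresponds in this chart to a probability measure $\gamma\ll\Leb^l$, where $l=m(n-m)$.

The map $P_A$ is the composition of $\pi_{V_A}$ with a linear isomorphism $V_A\to\R^m$. So conditions (i) and (iii) of Theorem \ref{t:central} hold for $P_A$ exactly when they hold for $\pi_{V_A}$.

To check Definition \ref{d:trans}, write $(z-x)/|z-x|=(u,v)$. Then $T_{xz}(A)=u+Av$ is affine in $A$, with $\|DT_{xz}\|=|v|\le1$ and $JT_{xz}=|v|^m$. If $|A|\le a$ and $|T_{xz}(A)|\le\frac12$, then
\[
1\le|u|+|v|\le\tfrac12+(a+1)|v|.
\]
Hence the definition is satisfied on $\{|A|\le a\}$ with $M=(2a+2)^m$.

\end{document}
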